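\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\vt}{\vartheta}
\allowdisplaybreaks

\begin{document}

\title{Determinants of Elliptic Sylvesteresque Matrices of Type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatnagar and Krattenthaler evaluated the determinant of a matrix made of two banded blocks of elliptic hypergeometric terms. We extend their theorem to any number of blocks, with rows and columns indexed by the lattice points in $n$-dimensional slices of an arbitrary box. The only condition on the sizes is that the matrix be square. The determinant is always either zero or an explicit quotient of products of theta functions, and we decide exactly which case occurs. The result also gives an elliptic extension of Proctor's determinant of multinomial coefficients and, for $n=2$, a product over roots of type $E_N$. The proof uses two transformation formulas for elliptic determinants and a construction of symmetric theta functions with prescribed zeros.
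\end{abstract}

\maketitle

\section{Introduction}

A Sylvester matrix has two blocks, each consisting of shifted copies of the coefficients of a polynomial. If the polynomials are powers of linear forms, the determinant factors even when there are more than two blocks. For example,
\[
\det\begin{pmatrix}
1&2s_1&s_1^2&0\\
0&1&2s_1&s_1^2\\
1&3s_2&3s_2^2&s_2^3\\
1&3s_3&3s_3^2&s_3^3
\end{pmatrix}
=3(s_2-s_1)^2(s_3-s_1)^2(s_3-s_2).
\]
Such matrices make sense in any number of variables. Let $A=\mathbb C[X_0,\dots,X_n]/(X_0^{\rho_0},\dots,X_n^{\rho_n})$, graded by degree, let $L_1,\dots,L_N$ be linear forms, and consider the map
\begin{equation}\label{classical}
A_{d-r_1}\oplus\dots\oplus A_{d-r_N}\to A_d,\qquad (u_1,\dots,u_N)\mapsto L_1^{r_1}u_1+\dots+L_N^{r_N}u_N.
\end{equation}
Its matrix has $N$ blocks of weighted multinomial coefficients. If all $\rho_s$ exceed $d$, the relations of $A$ play no role, and Sylvester's matrix is the case $n=1$, $N=2$. Determinants with one block and arbitrary $\rho_s$ were evaluated by Proctor~\cite{P}.

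Feng, Krattenthaler and Xu \cite{FKX} met a hypergeometric deformation of the case $n=1$, $N=2$ in approximation theory. Bhatnagar and Krattenthaler \cite[Theorem~2.1]{BK} lifted its evaluation to the elliptic level, by a Laplace expansion and a $C_n$ summation formula. A short proof of that summation is in~\cite{R18}.

Here we define an elliptic deformation of \eqref{classical} for all $n$, $N$, $d$, $\rho_s$ and $r_l$, and evaluate its determinant, up to sign, whenever the matrix is square. This is Theorem~\ref{main}. Its proof, in Section~\ref{s:proof}, combines two transformation formulas from Section~\ref{s:trans} with a criterion for vanishing. In Section~\ref{s:low} we give simpler forms of the product for $n=1$ and $n=2$, and in Section~\ref{s:BK} we recover the evaluation of \cite{BK}. That paper also has a transformation with two more parameters \cite[Theorem~4.1]{BK}. It is of a different kind from ours, and we do not extend it.

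Several ingredients are known. Our entries are the coefficients in an elliptic multinomial theorem, which is a form of Rosengren's $A_n$ summation \cite{R04}; see \cite{R07} for $n=1$, and Ito and Noumi \cite{IN} and Schlosser \cite{S} for related formulations. Our second transformation deforms the standard Cremona transformation. The Weyl group action which the latter generates on points of an elliptic curve goes back to Coble (see \cite{DO,KMNOY}), and Rains \cite{Ra} has developed its counterpart for noncommutative surfaces and projective spaces. Alternating it with a sorting step is the classical Cremona reduction of linear systems. Finally, the vanishing criterion uses the shuffle product of Feigin and Odesskii, and functions modelled on the central elements of their algebras~\cite{O}.

\section{An $A_n$ elliptic determinant evaluation}\label{s:main}

Fix $0<|p|<1$ and $q=e^{\delta}$, with $q^m\notin p^{\mathbb Z}$ for $m\ge1$. We use additive notation:
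\[
\theta(z)=\prod_{h\ge0}(1-zp^h)(1-p^{h+1}/z),\qquad
\vt(x)=e^{-x/2}\theta(e^x),\qquad [x]=\vt(\delta x).
\]
The function $[x]$ is odd. For $m\ge0$ let $[x]_m=[x][x+1]\cdots[x+m-1]$ and $[x]_{-m}=1/[x-m]_m$. For all integers $m$, $m'$,
\begin{equation}\label{elem}
[x]_m[x+m]_{m'}=[x]_{m+m'},\qquad [x]_m=(-1)^m[1-m-x]_m .
\end{equation}
Let $n\ge1$ and $\N=\{0,1,\dots\}$. For $x=(x_0,\dots,x_n)$ put $|x|=x_0+\dots+x_n$ and $\Delta(x)=\prod_{s<u}[x_u-x_s]$. Products over empty ranges are $1$. Complex parameters are generic, and $\pm$ denotes a sign that does not depend on them.

For $a,t\in\mathbb C$, $b\in\mathbb C^{n+1}$ and $k\in\N^{n+1}$, write $T=t+|b|$ and $r=|k|$, and let
\begin{equation}\label{C}
C_k(a;b)=\frac{[-r]_r}{[T]_r}\prod_{s=0}^n
\frac{[a-b_s]_{r-k_s}\,[a-b_s+T+r-k_s]_{k_s}}{\prod_{u=0}^n[b_s-b_u-k_u]_{k_s}} .
\end{equation}
We set $C_k=0$ if $k$ has a negative component.

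A \emph{datum} is a list
\[
\D=\big(t,d;\ (b_0,\rho_0),\dots,(b_n,\rho_n);\ (a_1,r_1),\dots,(a_N,r_N)\big)
\]
with complex $t,b_s,a_l$ and integers $d\ge0$, $\rho_s\ge1$, $r_l\ge0$. We call the $\rho_s$ and $r_l$ its \emph{lengths}. Put
\[
\kappa_s=\rho_s-1,\qquad \sigma=|\kappa|,\qquad e_l=d-r_l,\qquad
B_g=\{j\in\N^{n+1}: |j|=g,\ j_s\le\kappa_s\text{ for all }s\},
\]
and $B_{<g}=\bigcup_{h<g}B_h$. The \emph{Sylvesteresque matrix} $M(\D)$ has a row for each $(l,i)$ with $i\in B_{e_l}$, a column for each $j\in B_d$, and entries
\[
M_{(l,i),j}=C_{j-i}(a_l;b+i).
\]
We call $\D$ \emph{square} if this matrix is square, \emph{unrestricted} if all $\rho_s>d$, and \emph{separated} if $r_l+r_{l'}>d$ whenever $l\ne l'$.

There are two operations on data. The \emph{sorted} datum $\D^\circ$ is obtained by listing all $n+1+N$ pairs by weakly increasing length, with ties broken arbitrarily. The first $n+1$ of them become the new pairs $(b_s,\rho_s)$. The \emph{reflected} datum $\D'$ has the same $\rho_s$ as $\D$, and
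\begin{equation}\label{refl}
d'=\sigma-d,\quad b'=-b-\kappa,\quad t'=T-|b'|,\quad r_l'=d'-e_l,\quad a_l'=1-a_l-T-d-r_l'.
\end{equation}
It is defined when $d'$ and all $r_l'$ are non-negative. Reflection is an involution which preserves $T$ and the $e_l$.

We also need two products. With $\mu_g=\prod_{i\in B_{<g}}[T+|i|]\Delta(b+i)$, let
\begin{align*}
E(\D)&=\mu_{e_1}\cdots\mu_{e_N}/\mu_d,\\
R(\D)&=\prod_{j\in B_d}\prod_{s,u=0}^n\frac1{[b_s-b_u-j_u]_{j_s}}\\
&\quad\times\prod_{l=1}^N\Bigg(\prod_{i\in B_{<e_l}}[d-|i|]\Delta(b+i)\Bigg)
\Bigg(\prod_{i\in B_{e_l}}\frac{[1]_{r_l}}{[T+e_l]_{r_l}}\prod_{s=0}^n[a_l-b_s-i_s]_{r_l+2i_s-\kappa_s}\Bigg).
\end{align*}
Both are finite and non-zero for generic parameters.

\begin{Theorem}\label{main}
Let $\D$ be any square datum. Form $\D_0=\D$, $\D_1=\D_0^\circ$, $\D_2=\D_1'$, $\D_3=\D_2^\circ,\dots$, and stop at the first $\D_\nu$ for which one of the following holds:
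\begin{enumerate}
\item[(a)] $d>\sigma$, or some $r_l$ is $0$;
\item[(b)] {\rm(a)} fails, and either $\D_\nu$ is not separated, or $\nu$ is odd and $2d\le\sigma$.
\end{enumerate}
All these data are defined, and $\nu\le 2d+1$ for the initial value of $d$. In case {\rm(b)} we have $\det M(\D)=0$. In case {\rm(a)},
\begin{equation}\label{maineq}
\det M(\D)=\pm\prod_{\substack{0\le h<\nu\\ h\ \mathrm{even}}}\frac{E(\D_h)}{E(\D_{h+1})}
\prod_{\substack{0\le h<\nu\\ h\ \mathrm{odd}}}\frac{R(\D_h)}{R(\D_{h+1})}.
\end{equation}
\end{Theorem}

Which case occurs is decided by the integers $d,\rho_s,r_l$ alone. The evaluation in \cite{BK} is the unrestricted case $n=1$, $N=2$, in which $\nu=1$. A single reflection gives the following formula, valid in every dimension.

\begin{Corollary}\label{proctor}
Let $0\le e\le\sigma/2$, $d=\sigma-e$ and $r=d-e$. Then
\begin{multline*}
\det_{i\in B_e,\,j\in B_d}\big(C_{j-i}(a;b+i)\big)
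=\pm\prod_{i\in B_{<e}}\frac{[d-|i|]\Delta(b+i)}{[e-|i|]\Delta(b+\kappa-i)}\\
\times\prod_{i\in B_e}\Bigg(\frac{[1]_r}{[T+e]_r}\prod_{s}\frac{[a-b_s-i_s]_{r+2i_s-\kappa_s}}{[a-b_s+T+d-i_s]_{2i_s-\kappa_s}}
\prod_{s,u}\frac{[b_u-b_s+\kappa_u-\kappa_s-i_u]_{i_s}}{[b_s-b_u-\kappa_u+i_u]_{\kappa_s-i_s}}\Bigg).
\end{multline*}
\end{Corollary}

\begin{proof}
Take $N=1$ in Theorem~\ref{cremona} below. Then $r'=0$, so $M(\D')$ is an identity matrix. The displayed product is $\pm R(\D)/R(\D')$.
\end{proof}

\begin{rem}
Let $\delta\to0$, and then let $t,a,b$ tend to infinity proportionally. The entry $C_k(a;b+i)$ tends to $\binom{r}{k_0,\dots,k_n}z_0^{k_0}\cdots z_n^{k_n}$, with $z$ independent of $i$ and $k$. Thus $M(\D)$ becomes the matrix of \eqref{classical}, and Corollary~\ref{proctor} becomes an evaluation of Proctor's determinant.
\end{rem}

\section{Two transformation formulas for elliptic determinants}\label{s:trans}

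We first recall some facts on theta functions; see \cite[Section~1.6]{R16} and \cite{RS}. A meromorphic function $f$ has \emph{type} $(m,u)$ if $f(x)/([x]^{m-1}[x+u])$ is periodic with respect to the lattice of zeros of $[x]$. Types add under multiplication, $[x+v]$ has type $(1,v)$, and $f(x+v)$ has type $(m,u+mv)$. The entire functions of type $(n+1,t)$ form a space $\Theta$ of dimension $n+1$, and every $f\in\Theta$ satisfies
\begin{equation}\label{lagrange}
f(y)=\sum_{s=0}^nf(x_s)\frac{[t+|x|+y-x_s]}{[t+|x|]}\prod_{u\ne s}\frac{[y-x_u]}{[x_s-x_u]} .
\end{equation}
Let $\ell(a)\in\Theta^*$ be evaluation at $a$. In a suitable basis $X_0,\dots,X_n$ of $\Theta^*$, Frobenius' formula reads
\begin{equation}\label{frob}
\det(\ell(x_0),\dots,\ell(x_n))=[t+|x|]\Delta(x).
\end{equation}
In the polynomial ring $S=\operatorname{Sym}\Theta^*=\mathbb C[X_0,\dots,X_n]$, put
\[
\ell^r(a)=\ell(a)\ell(a+1)\cdots\ell(a+r-1).
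\]
We need the elliptic multinomial theorem in the following form. The induction is of the same kind as in~\cite{S}.

\begin{Proposition}\label{multi}
We have $\ell^r(a)=\sum_{|k|=r}C_k(a;b)\,\ell^{k_0}(b_0)\cdots\ell^{k_n}(b_n)$.
\end{Proposition}

\begin{proof}
The case $r=0$ is trivial, and $r=1$ is \eqref{lagrange}. To pass from $r$ to $r+1$, multiply by $\ell(a+r)$, and in the term with index $k$ expand this factor in the $\ell(b_s+k_s)$. Let $\epsilon_s$ be the unit vectors. We must show that, for $|k|=r+1$ and $x=b+k$,
\[
\sum_{s}\frac{C_{k-\epsilon_s}(a;b)\,C_{\epsilon_s}(a+r;x-\epsilon_s)}{C_k(a;b)}=1 .
\]
Put $y=a+T+r$. By \eqref{C}, the $s$th term is
\[
\frac{[r+1+y-x_s]}{[r+1]}\prod_{u\ne s}\frac{[y-x_u]}{[x_s-x_u]}\prod_u\frac{[x_s-b_u]}{[y-b_u]},
\]
also when $k_s=0$. Now apply \eqref{lagrange} to $\prod_u[y-b_u]$, which has type $(n+1,-|b|)$.
\end{proof}

We use determinants of complexes \cite[Appendix~A]{GKZ}, always up to sign. If a finite complex of based vector spaces resolves a space $H$, the bases determine a volume element of $H$, that is, a generator of its top exterior power. A change of bases multiplies this element by the alternating product of the determinants of the changes. The cone of a map between two such complexes is exact precisely when the induced map $H\to H'$ is invertible. In that case the determinant of the cone is the determinant of $H\to H'$ with respect to the volume elements.

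\begin{Lemma}\label{basis}
Let $\lambda_{s,h}$, for $0\le s\le n$ and $h\ge0$, be linear forms in $S$. For $i\in\N^{n+1}$ put
\[
w_i=\det(\lambda_{0,i_0},\dots,\lambda_{n,i_n}),\qquad v_i=\prod_s\prod_{h<i_s}\lambda_{s,h}.
\]
Let $f_s=\prod_{h<\rho_s}\lambda_{s,h}$ and $A=S/(f_0,\dots,f_n)$. Suppose that $w_i\ne0$ for $|i|<g$. Then the degree $g$ part of the Koszul complex of $f_0,\dots,f_n$ resolves $A_g$, the $v_j$ with $j\in B_g$ form a basis of $A_g$, and
\[
\bigwedge_{j\in B_g}v_j=\pm\,\omega_g\prod_{i\in B_{<g}}w_i .
\]
Here $\omega_g$ is the volume element determined by the monomial bases. It depends on the $f_s$, but not on the order of their factors.
\end{Lemma}

\begin{proof}
We first show that, with respect to the monomial basis of $S_g$,
\begin{equation}\label{full}
\det(v_j)_{|j|=g}=\prod_{|i|<g}w_i .
\end{equation}
(For $n=1$ this is a form of Krattenthaler's lemma \cite[Lemma~3]{K}.) Regard the coefficients of the $\lambda_{s,h}$ as indeterminates. If $w_i=0$ with $|i|<g$, the forms $\lambda_{s,i_s}$ have a common non-trivial zero. The products $v_j/v_i$ with $j\ge i$ and $|j|=g$ vanish there, and there are $\dim S_{g-|i|}$ of them, so they are dependent. Hence the distinct irreducible polynomials $w_i$ divide the left side. Both sides have degree $g\binom{g+n}{n}=(n+1)\binom{g+n}{n+1}$, and both are $1$ when $\lambda_{s,h}=X_s$. This proves \eqref{full}.

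The Koszul complex in degree $g$ has a summand $S_{g-\deg f_I}$ for each $I\subseteq\{0,\dots,n\}$, where $f_I=\prod_{s\in I}f_s$. In it take the elements $v_j/f_I$, where $|j|=g$ and $j_s\ge\rho_s$ for $s\in I$. By \eqref{full} they form a basis, whose determinant is the product of the $w_i$ with $|i|<g$ and $i_s\ge\rho_s$ for $s\in I$.

In these bases the complex is the direct sum, over $j$, of the augmented chain complexes of the simplices with vertex sets $\{s:j_s\ge\rho_s\}$. Such a complex is exact over $\mathbb Z$ unless the vertex set is empty, that is, unless $j\in B_g$. This gives the first two assertions, and shows that the new bases determine the volume element $\pm\bigwedge_{j\in B_g}v_j$. By inclusion--exclusion, the alternating product of their determinants is $\prod_{i\in B_{<g}}w_i$.
\end{proof}

Take $\lambda_{s,h}=\ell(b_s+h)$. Then $\prod_{i\in B_{<g}}w_i=\mu_g$ by \eqref{frob}. Proposition~\ref{multi}, with $b+i$ in place of $b$, gives $\ell^r(a)v_i=\sum_{|j|=|i|+r}C_{j-i}(a;b+i)v_j$. Therefore $M(\D)$ is the matrix, in the bases $(v_j)$, of
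\begin{equation}\label{map}
\bigoplus_lA_{e_l}\to A_d,\quad (u_l)\mapsto\sum_l\ell^{r_l}(a_l)u_l,\qquad
A=S/\big(\ell^{\rho_0}(b_0),\dots,\ell^{\rho_n}(b_n)\big).
\end{equation}
Our first transformation generally changes the size of the matrix.

\begin{Theorem}\label{exchange}
Let $\D$ and $\widetilde\D$ be separated data which differ by a permutation of the $n+1+N$ pairs. If $\D$ is square, so is $\widetilde\D$, and
\[
\frac{\det M(\D)}{E(\D)}=\pm\frac{\det M(\widetilde\D)}{E(\widetilde\D)} .
\]
\end{Theorem}

\begin{proof}
Consider the degree $d$ part of the Koszul complex of all the forms $\ell^{\rho_s}(b_s)$ and $\ell^{r_l}(a_l)$, with monomial bases. Up to signs and ordering, it is the same for both data. Since $\D$ is separated, no non-zero summand involves two of the $\ell^{r_l}(a_l)$. So the complex is the cone of the lift of \eqref{map} to the resolutions in Lemma~\ref{basis}.

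Its Euler characteristic is thus the number of columns of $M(\D)$ minus the number of rows. It is exact precisely when $M(\D)$ is invertible, and its determinant is then $\pm\mu_d\det M(\D)/\prod_l\mu_{e_l}$. The same statements hold for $\widetilde\D$.
\end{proof}

\begin{Theorem}\label{cremona}
If $\D$ is square and $\D'$ is defined, then $\D'$ is square, and
\[
\frac{\det M(\D)}{R(\D)}=\pm\frac{\det M(\D')}{R(\D')} .
\]
\end{Theorem}

\begin{proof}
The two matrices have the same row indices, and we match the column $j$ of $M=M(\D)$ with the column $\kappa-j$ of $M'=M(\D')$. Fix a block and drop the index $l$. With $x=b+j$, put
\[
P_i(x)=\prod_{s,u}[b_s-x_u]_{i_s},\qquad P'_i(x)=\prod_{s,u}[b'_s+x_u]_{i_s}.
\]
From \eqref{elem}, \eqref{C} and \eqref{refl} we get
\begin{align*}
M_{i,j}&=\pm\frac{[1]_r}{[T+e]_r}\frac{P_i(x)}{P_j(x)}\prod_s[a-b_s-i_s]_{r-j_s+i_s}[a+T+d-x_s]_{j_s-i_s},\\
M'_{i,\kappa-j}&=\pm\frac{[1]_{r'}}{[T+e]_{r'}}\frac{P'_i(x)}{P'_{\kappa-j}(x)}
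\prod_s[a+T+d-x_s]_{r'-\kappa_s+j_s+i_s}[a+r+b'_s+i_s]_{\kappa_s-j_s-i_s},
\end{align*}
with signs depending only on the block. These formulas also cover the zero entries, since $P_i(x)=0$ unless $i\le j$, and $P_i'(x)=0$ unless $i\le\kappa-j$.

Divide the columns and rows of $M$ by the factors of $R(\D)$ indexed by $j\in B_d$ and $i\in B_e$, and do the same for $M'$ with $R(\D')$. Since
\[
[a'-b_s'-i_s]_{r'+2i_s-\kappa_s}=\pm[a+T+d-b_s-i_s]_{r'+2i_s-\kappa_s},
\]
the entries become $Z_{ij}P_i(x)$ and $Z_{ij}P'_i(x)$, up to signs of rows, with the same factor
\[
Z_{ij}=\prod_s[a+r+b_s'+i_s]_{\kappa_s-j_s-i_s}[a+T+d-x_s]_{j_s-i_s}.
\]
By \eqref{elem}, within each block $Z_{ij}$ is a function of $i$ times a function of $j$. It therefore suffices to show that, as functions on $b+B_d$, the $P'_i$ with $i\in B_e$ arise from the $P_i$ by a linear substitution of determinant
\begin{equation}\label{subst}
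\pm\prod_{i\in B_{<e}}\frac{[d'-|i|]\Delta(b'+i)}{[d-|i|]\Delta(b+i)} .
\end{equation}

Form the algebra $A$ of \eqref{map} with $t$ replaced by $-|b|-d$. For $x\in b+B_d$, the function $z\mapsto\prod_u[z-x_u]$ has type $(n+1,-|b|-d)$. Hence $\ell(z)\mapsto\prod_u[z-x_u]$ defines a ring homomorphism $S\to\mathbb C$. It kills each $\ell^{\rho_s}(b_s)$, and so factors through $A$.

The choices $\lambda_{s,h}=\ell(b_s+h)$ and $\lambda_{s,h}=\ell(b_s+\kappa_s-h)$ in Lemma~\ref{basis} give the same $f_s$. Our homomorphism sends the corresponding $v_i$ to $P_i(x)$ and $\pm P'_i(x)$. By \eqref{frob}, the corresponding $w_i$ are $-[d-|i|]\Delta(b+i)$ and $\pm[d'-|i|]\Delta(b'+i)$. They are non-zero for $|i|<e$, because $e\le\min(d,d')$. Lemma~\ref{basis} shows that the two bases of $A_e$ differ by a matrix of determinant \eqref{subst}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

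Reflection lowers $d$ exactly when $2d>\sigma$. We now show that the determinant vanishes if this fails for a sorted datum.

\begin{Proposition}\label{vanish}
Let $\D$ be square, with $2d\le\sigma$ and $r_l\ge\rho_s$ for all $l,s$. Then $\det M(\D)=0$.
\end{Proposition}

\begin{proof}
In this proof we multiply all variables and complex parameters by $\delta$. Thus $[\,\cdot\,]$ becomes $\vt$, types refer to $\vt$, and unit shifts become shifts by $\delta$. The determinant is meromorphic in $\delta$ and the new parameters, so it suffices to treat small $\delta$.

A linear functional on $S_d$ is the same as a symmetric function $F(x_1,\dots,x_d)$ lying in $\Theta$ in each variable. It annihilates $\ell^r(a)S_{d-r}$ precisely when $F$ becomes identically zero on setting $r$ variables equal to $a,a+\delta,\dots,a+(r-1)\delta$. We then say that $F$ \emph{vanishes on the string $(a,r)$}. The condition is void if $F$ has fewer than $r$ variables.

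Call $(g,k,K)\in\N\times\N^{n+1}\times\N$ \emph{good} if, for all $t$ and $b$ depending holomorphically on $\delta$ near $0$, there is a symmetric function $F(x_1,\dots,x_g)$ such that
\begin{itemize}
\item $F$ is holomorphic in $(x,\delta)$ for small $\delta$, and is not identically zero at $\delta=0$;
\item $F$ has type $(n+1,t)$ in each variable;
\item $F$ vanishes on the strings $(b_s,k_s+1)$, and on the strings $(a,K+1)$ for all $a$.
\end{itemize}

\smallskip\noindent\emph{Step 1. A sum of good triples is good.}
For symmetric functions of $g$ and $g'$ variables, consider the shuffle product
\[
(F*F')(x)=\sum_{\substack{I\sqcup J=\{1,\dots,g+g'\}\\|I|=g}}F(x_I)F'(x_J)\prod_{i\in I,\,j\in J}\frac{\vt(x_j-x_i+\delta)}{\vt(x_j-x_i)} .
\]
If $F$ and $F'$ have types $(n+1,t+g'\delta)$ and $(n+1,t-g\delta)$, then $F*F'$ has type $(n+1,t)$. A symmetric function cannot have a simple pole along $x_i=x_j$. By quasi-periodicity, the denominators therefore create no poles.

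A term vanishes if $x_i=x_j+\delta$ with $i\in I$ and $j\in J$. So on a string only those terms survive in which $I$ meets the string in an initial segment. Consequently:
\begin{quote}
$(*)$ If $F$ vanishes on $(a,m+1)$ and $F'$ vanishes on $(a+m\delta,m'+1)$, then $F*F'$ vanishes on $(a,m+m'+1)$.
\end{quote}
Given good triples $(g,k,K)$ and $(g',k',K')$, choose $F$ for the parameters $(t+g'\delta,b)$ and $F'$ for $(t-g\delta,b+k\delta)$. Then $F*F'$ has the required type and zeros. It is non-zero at $\delta=0$, where $*$ is the multiplication of the polynomial ring $\operatorname{Sym}\Theta$.

\smallskip\noindent\emph{Step 2. If $k\in\{0,1\}^{n+1}$ and $|k|=2g$, then $(g,k,1)$ is good.}
Put
\[
\Phi_g(\phi,\psi)=\phi(x_1+\dots+x_g)\prod_{i\ne j}\vt(x_i-x_j+\delta)\prod_i\psi(x_i).
\]
This vanishes on all strings of length $2$. If $\phi$ and $\psi$ have types $(2,u)$ and $(m,v)$, it has type $(2g+m,u+v)$. Take $\psi(x)=\prod_{k_s=0}\vt(x-b_s)$ and $\phi(x)=\vt(x+\xi)\vt(x+u-\xi)$, with $u=t-v$ and a generic constant $\xi$.

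\smallskip\noindent\emph{Step 3. If $k,k'\in\{0,1\}^{n+1}$, $|k|=2g+1$ and $|k'|=2g'+1$, then $(g+g'+1,k+k',2)$ is good.}
Assume $g\ge g'$. The functions
\[
\psi(x)=\prod_{k_s=0}\vt(x-b_s),\qquad \psi'(x)=\prod_{k'_s=0}\vt(x-b_s-k_s\delta)
\]
have types $(n-2g,v)$ and $(n-2g',v')$, say. Fix $w$ such that all $\vt(w-b_s)$ are non-zero at $\delta=0$. Choose $\phi$ and $\phi'$ of the form used in Step~2, with types $(2,t-v-w+g'\delta)$ and $(2,t-v'-w-g\delta)$. Let
\begin{align*}
F_1&=\Phi_{g+1}\big(\phi,\ \psi/\vt(\cdot-w)\big)*\Phi_{g'}\big(\phi'(w+\cdot),\ \psi'\,\vt(\cdot-w-\delta)\big),\\
F_2&=\Phi_{g}\big(\phi(w+\cdot),\ \psi\,\vt(\cdot-w+\delta)\big)*\Phi_{g'+1}\big(\phi',\ \psi'/\vt(\cdot-w)\big).
\end{align*}
Both have type $(n+1,t)$, and both have the required zeros by $(*)$. They have at most simple poles, along $\vt(x_i-w)=0$. At $x_1=w$, the functions $\vt(x_1-w)F_1$ and $\vt(x_1-w)F_2$ equal $(-1)^g\psi(w)$ and $(-1)^{g'}\psi'(w)$, respectively, times
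\[
\Big(\Phi_g\big(\phi(w+\cdot),\psi\big)*\Phi_{g'}\big(\phi'(w+\cdot),\psi'\big)\Big)(x_2,x_3,\dots)
\prod_{i\ge2}\frac{\vt(x_i-w+\delta)\vt(x_i-w-\delta)}{\vt(x_i-w)} .
\]
Hence $F=(-1)^g\psi'(w)F_1-(-1)^{g'}\psi(w)F_2$ is holomorphic.

We check that $F$ is non-zero at $\delta=0$. There each $\Phi$ vanishes when two of its variables coincide. So if we make some disjoint pairs of variables equal, only the terms which split every pair survive. If $g>g'$, use $g'+1$ pairs, with otherwise generic values. Then $F_1=0$, while $F_2$ is $2^{g'+1}$ times one non-zero term. If $g=g'$, use $g$ pairs with generic values $y_1,\dots,y_g$. Choose the constants in $\phi$ and $\phi'$ so that $\phi'(w+\sum y_i)=0\ne\phi(w+\sum y_i)$. Again $F_1=0$, and $F_2$ is $2^g$ times a term which is non-zero for generic values of the last variable.

\smallskip\noindent\emph{Step 4.}
Since $2d\le\sigma$, there is $k\in\N^{n+1}$ with $k\le\kappa$ and $|k|=2d$. Write $k$ as a sum of $K=\max_sk_s$ vectors in $\{0,1\}^{n+1}$. An even number of them have odd sum, so $(d,k,K)$ is good by Steps 1--3. (For $d=0$, take $F=1$.) As $\rho_s\ge k_s+1$ and $r_l\ge K+1$, the resulting $F$ vanishes on all the strings $(b_s,\rho_s)$ and $(a_l,r_l)$. For small $\delta$ it is thus a non-zero functional on $A_d$ which annihilates the image of \eqref{map}.
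\end{proof}

Let $h_g=\#B_g$. The sequence $h_0,\dots,h_\sigma$ is positive, symmetric and unimodal, since its generating function is $\prod_s(1+z+\dots+z^{\kappa_s})$. We need a standard strict form of this.

\begin{Lemma}\label{strict}
If $\max_s\rho_s\le d\le\sigma$ and $2d\ge\sigma+2$, then $h_{d-1}>h_d$.
\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being void. Let $\tilde h$ and $\tilde\sigma=\sigma-\kappa_n$ refer to the box without its last side. Then $h_{d-1}-h_d=\tilde h_{d-\rho_n}-\tilde h_d$, and $0\le d-\rho_n\le\tilde\sigma$. This settles the case $d>\tilde\sigma$. Otherwise $\tilde h_d<\tilde h_{d-1}$ by induction. Moreover $\tilde h_{d-1}\le\tilde h_{d-\rho_n}$, because $\tilde\sigma-(d-1)\le d-\rho_n\le d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\D_h$ is square and that the process does not stop there. Then $\D_h$ is separated, all its lengths are positive, and $d\le\sigma$.

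Let $h$ be even. Sorting replaces the $r_l$ by the $N$ largest lengths, so $\D_{h+1}$ is separated. Theorem~\ref{exchange} applies.

Let $h$ be odd. Then $0\le d'<d$. Suppose that $d'<e_l$ for some $l$. As $e_l<d$, we get $2d\ge\sigma+2$, and also $d>r_l\ge\max_s\rho_s$. Unimodality and Lemma~\ref{strict} give $\#B_{e_l}\ge\#B_{d-1}>\#B_d$, which is impossible for a square matrix. Hence all $r'_l\ge0$, and Theorem~\ref{cremona} applies.

Each reflection lowers $d$, so the process stops with $\nu\le2d+1$. We have shown that $\D_\nu$ is square, and that $\det M(\D)$ is the right side of \eqref{maineq} times $\det M(\D_\nu)$.

In case (a), if $d>\sigma$, then $M(\D_\nu)$ is empty. If some $r_l=0$, that block is an identity matrix and the other blocks must be empty. Either way the determinant is $\pm1$.

In case (b), if $\nu$ is odd and $2d\le\sigma$, we use Proposition~\ref{vanish}. Otherwise $r_l+r_{l'}\le d\le\sigma$ for some $l\ne l'$, and both these blocks are non-empty. Put $f=\ell^{r_l}(a_l)$ and $f'=\ell^{r_{l'}}(a_{l'})$. For $u\in A_{d-r_l-r_{l'}}$, the pair $(f'u,-fu)$ lies in the kernel of \eqref{map}. Either one such pair is non-zero, or $f$ annihilates $A_{d-r_l-r_{l'}}$. In the latter case $f$ annihilates $A_{e_l}$, so block $l$ is zero. In both cases $\det M(\D_\nu)=0$.
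\end{proof}

\section{The unrestricted cases $n=1$ and $n=2$}\label{s:low}

For $n=1$ the unrestricted determinant never vanishes identically. It is quickest to find the product directly, which also gives its sign. Order the rows by $(l,i_1)$ and the columns by $j_1$.

\begin{Theorem}\label{n1}
Let $n=1$, and let $\D$ be square and unrestricted, with all $r_l\le d$. Put $\gamma_e=\prod_{0\le h<h'\le e}[h'-h]/[d+1-h'+h]$. Then
\[
\frac{\det M(\D)}{E(\D)}=\frac{\gamma_{e_1}\cdots\gamma_{e_N}}{\gamma_d}
\prod_{l<l'}\prod_{h=0}^{e_l}\prod_{h'=0}^{e_{l'}}[a_{l'}-a_l+h-h'][t+d-1+a_l+a_{l'}-h-h'].
\]
\end{Theorem}

\begin{proof}
As a function of $z$, the coefficient $C_{(d-j,j)}(z;b)$ is a constant times
\[
\prod_{i<j}[z-b_0+i][z+t+b_0+d-1-i]\prod_{i<d-j}[z-b_1+i][z+t+b_1+d-1-i].
\]
So the coordinates of $\ell^d(z)$ are binary forms of degree $d$ in a basis of the entire functions of type $(2,t+d-1)$. Vandermonde's determinant and \eqref{frob} give
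\[
\det\big(\ell^d(z_0),\dots,\ell^d(z_d)\big)=c\prod_{h<h'}[z_{h'}-z_h][t+d-1+z_h+z_{h'}],
\]
with $c$ independent of the $z_h$. This is a form of Warnaar's determinant \cite[Corollary~5.4]{W}.

Take for the $z$'s the numbers $a_l-h$, $0\le h\le e_l$. By \eqref{full}, applied to the sequences $\ell(a_l+r_l+i)$ and $\ell(a_l-1-i)$, the quotients $\ell^d(a_l-h)/\ell^{r_l}(a_l)$ form a basis of $S_{e_l}$ with determinant
\[
\prod_{0\le h<h'\le e_l}[h'-h-d-1][t+d-1+2a_l-h-h'].
\]
Dividing by these products, we obtain the determinant of \eqref{map} in monomial bases, which is $\det M/E$. This proves the formula with $c$ in place of $1/\gamma_d$. The case $N=1$, $r_1=0$ shows that $c\gamma_d=1$.
\end{proof}

Now let $n=2$. Put $m_l=d+1-r_l$ and $c_l=a_l+(r_l-1)/2$. The simple reflections of the Weyl group of type $E_N$ act on $(t,c;d,m)$ by the following moves. To each move we attach a root $\beta$ and an integer $k$, computed from the values just before it.
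\begin{enumerate}
\item[(I)] Let $\beta=c_l-c_{l+1}$ and $k=m_{l+1}-m_l$. Interchange $(c_l,m_l)$ and $(c_{l+1},m_{l+1})$.
\item[(II)] Let $\beta=t+c_1+c_2+c_3$ and $k=m_1+m_2+m_3-d$. Subtract $k$ from $d,m_1,m_2,m_3$, add $\beta$ to $c_4,\dots,c_N$, and subtract $2\beta$ from $t$.
\end{enumerate}
Write $\langle z\rangle_r=[z-(r-1)/2]_r$, so that $\langle z\rangle_{-r}=1/\langle z\rangle_r$, and let
\begin{gather*}
\varphi_k(z)=\prod_{g=1}^{k-1}[z+g-k/2]^{g(k-g)},\qquad
\pi_{m,m'}(z)=\prod_{g=0}^{m'-1}\langle z\rangle_{m-m'+1+2g}^{\,m'-g},\qquad
H(m)=\prod_{g=0}^{m-1}[1]_g^{m-g},\\
\Pi=\prod_{l<l'}\pi_{m_l,m_{l'}}(c_l-c_{l'}),\qquad
\Gamma=\frac1{H(d+1)^3}\prod_{l=1}^N\Big(H(m_l)^2\prod_{g=0}^{m_l-1}[1]_{d-g}^{g+1}\Big).
\end{gather*}

\begin{Theorem}\label{n2}
Let $n=2$, and let $\D$ be square and unrestricted, with $1\le r_1\le\dots\le r_N\le d$. Suppose that case {\rm(a)} of Theorem~\ref{main} occurs. Apply {\rm(II)}, then moves {\rm(I)} with $k>0$ until the $m_l$ decrease weakly, and repeat this until $m_1>d$ or $d<0$. Then, with $\Gamma$ and $\Pi$ taken at the initial values,
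\[
\det M(\D)=\pm E(\D)\,\Gamma\,\Pi\prod_{\mathrm{moves}}\varphi_k(\beta).
\]
\end{Theorem}

\begin{proof}
Sort $\D$. If $N\le2$, the result has columns but no rows, so $N\ge3$. The three original pairs $(b_s,\rho_s)$ now give empty blocks, and we discard them. We define $m$ and $c$ as above for all remaining pairs, including the three which define the box. By \eqref{refl}, reflection is move (II) followed by $(t,c)\mapsto(-t,-c)$, and the latter only changes signs in our formula.

Initially $m_l+m_{l'}\le d+1$ for any two pairs. Reflection preserves this if one of the two belongs to the box. For the other pairs it persists because the determinant is non-zero. In particular, all $m_l\ge-1$ throughout.

For $k=m-m'>0$ and $m'\ge-1$ we have
\[
\pi_{m,m'}(z)/\pi_{m',m}(z)=\prod_{g=0}^{k-1}\langle z\rangle_{k-1-2g}^{\,m-g}=\varphi_k(z),
\]
as one sees by pairing $g$ with $k-1-g$. So a move (I) multiplies $\Pi$ by $\pm\varphi_k(\beta)$. For a reflection we claim that
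\begin{equation}\label{step}
\frac{R(\D)/E(\D)}{R(\D')/E(\D')}=\pm\varphi_k(\beta)\frac{\Gamma\,\Pi}{\Gamma'\,\Pi'} .
\end{equation}
In both data, each non-empty $B_{e_l}$ is a full triangle, and $B_d$ is a triangle with disjoint corners of sides $\max(m_s,0)$ removed. Hence the brackets with integer arguments in $R$ give $\pm\Gamma$, and those involving $a_l-b_s$ give $\pi_{m_s,m_l}(c_l-c_s)$. The factors of $\Pi$ which belong to two blocks are unchanged up to sign.

The brackets involving only $T$ contribute $\prod_{d'\le g<d}[T+g]^{h_g-h_d}$ to the left side of \eqref{step}. For $d'\le g\le d$, the number $h_g=\binom{g+2}2-\sum_s\binom{g-\rho_s+2}2$ is a quadratic polynomial in $g$ with leading coefficient $-1$. Thus $h_g-h_d=(g-d')(d-g)$, and the product is $\varphi_k(\beta)$.

It remains to treat the brackets $[b_s-b_u+h]$ with $m_s\ge m_u$, which we record as $Q^h$. Those coming from the blocks cancel in $R/E$. In the others, replace each index $j$ belonging to $\D'$ by $\kappa-j$. Let $v$ be the third coordinate. The indices with $j_v=d-g$ contribute
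\[
\sum_{x+y<g}Q^{x-y}-\sum_{x+y>g}Q^{x-y}+\sum_{x+y=g}\frac{Q^{x-\kappa_u}-Q^{\kappa_s-y+1}-Q^{-y}+Q^{x+1}}{1-Q},
\]
where $0\le x\le\kappa_s$ and $0\le y\le\kappa_u$. Here $-1\le m_v\le g\le d\le\kappa_s+\kappa_u+1$. Summing the geometric series gives $U_g-U_{\kappa_s+\kappa_u-g}$, where
\[
U_g=\sum_{0\le h<g-\kappa_s}\ \sum_{0\le h'<g-\kappa_u}Q^{h'-h}.
\]
Now $U_g=0$ for $g<m_v$, and $\sum_{g\le d}U_g$ records $\pi_{m_s,m_u}(c_s-c_u)$. The terms $U_{\kappa_s+\kappa_u-g}$ record the corresponding factor of $\Pi'$. This proves \eqref{step}.

The process of Theorem~\ref{main} can end in two ways. If some $r_l=0$, then $\det M/E=\pm1$. After the moves (I) we have $m_1=d+1$ and all other $m_l\in\{0,-1\}$, so $\Gamma=\Pi=1$. If instead $d>\sigma$ for a sorted datum, then $\rho_0+\rho_1>d$ forces $d=\rho_0=\rho_1=\rho_2=1$. In that case $\det M/E=[T]\Delta(b)=\pm\Gamma\,\Pi\,\varphi_2(\beta)$, which accounts for one last move (II). Any moves after it have $k=1$.
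\end{proof}

\begin{exa}
Take $d=5$ and seven blocks with $r_l=4$. The matrix has order $21$, and
\[
\frac{\det M}{E}=\pm\frac{[3]^3[4]^{12}[5]^4}{[1]^{10}[2]^9}
\prod_{l<l'}[a_l-a_{l'}]^2[a_l-a_{l'}-1]_3\prod_{l=1}^7\Big[2t+9+\sum_{l'\ne l}a_{l'}\Big].
\]
\end{exa}

\section{How Theorem~\ref{main} extends the Bhatnagar--Krattenthaler evaluation}\label{s:BK}

Let $(z)_k=\theta(z)\theta(zq)\cdots\theta(zq^{k-1})$, with several arguments denoting a product. The matrix $F$ of \cite{BK} has order $r_1+r_2$. Its first block has rows $0\le i<r_2$. The entry in column $j=i+k$ is
\[
q^{\binom k2+r_2k}\,
\frac{(q^{r_1-k+1},\,s_1q^i,\,t_1q^i,\,t_2q^i,\,s_1s_2^2q^{r_1-r_2+i}/t_1t_2)_k}{(q,\,s_1s_2q^{i+j-1},\,s_1s_2q^{r_1+2i})_k}
\]
for $0\le k\le r_1$, and is zero otherwise. The second block results from the substitution
\[
(s_1,s_2,t_1,t_2,r_1,r_2)\mapsto(s_2,s_1,s_1s_2/t_1,s_1s_2/t_2,r_2,r_1).
\]

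Take $\D$ unrestricted, with $n=1$, $N=2$, $r_1,r_2\ge1$ and $d=r_1+r_2-1$. The sorted datum has $\sigma=d-1$, so Theorem~\ref{main} stops at $\nu=1$ and gives
\begin{equation}\label{res}
\det M=E(\D)\prod_{h=0}^{r_1-1}\prod_{h'=0}^{r_2-1}[a_2-a_1+h'-h][t+a_1+a_2+h+h'].
\end{equation}
The sign comes from Theorem~\ref{n1}, since here $\gamma_{e_1}\gamma_{e_2}=\gamma_d$. The double product is the ordinary resultant of the binary forms $\ell^{r_1}(a_1)$ and $\ell^{r_2}(a_2)$.

Put $\alpha=b_1-b_0-d$, $\xi_l=a_l+r_l-b_0-d$ and $\eta_l=1-a_l-t-b_0-d$. Let $M^l_{ij}$ be the entry of block $l$ in row $(e_l-i,i)$ and column $(d-j,j)$. By \eqref{elem} and \eqref{C}, with $k=j-i$,
\begin{gather*}
M^l_{ii}=(-1)^{r_l}\frac{[a_l-b_1-i]_{r_l}[a_l+t+b_1+i]_{r_l}}{[T+e_l]_{r_l}[\alpha+1+2i]_{r_l}},\\
\frac{M^l_{ij}}{M^l_{ii}}=\frac{(-1)^k[r_l-k+1]_k[\alpha+1+2i]_{2k}}{[1]_k[\alpha+i+j]_k[\alpha+1+r_l+2i]_k}\cdot
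\frac{[\xi_l+i]_k[\eta_l+i]_k}{[\alpha+1-\xi_l+i]_k[\alpha+1-\eta_l+i]_k}.
\end{gather*}
Set $s_1=q^{\xi_1}$, $s_2=q^{\alpha+1-\xi_1}$, $t_1=q^{\eta_1}$ and $t_2=q^{\alpha+1-\xi_2}$; these four parameters are independent. When the entries of $F$ are written in brackets, the powers of $q$ combine to $q^{kd/2}$. So the entries of block $l$ of $F$ are
\[
\frac{G_j}{G_i}\frac{M^l_{ij}}{M^l_{ii}},\qquad\text{where}\quad
G_j=\frac{(-q^{d/2})^j}{[\alpha+1]_{2j}}\prod_{l=1}^2[\alpha+1-\xi_l]_j[\alpha+1-\eta_l]_j .
\]
Thus $F$ is $M(\D)$ with rescaled rows and columns, and
\[
\det F=\det M\cdot\prod_{i=0}^{r_2-1}\frac{G_{i+r_1}}{G_i}\prod_{l=1}^2\prod_{i=0}^{e_l}\frac1{M^l_{ii}} .
\]

Insert \eqref{res}. The brackets containing $a_l$ cancel between the $G_j$ and the $M^l_{ii}$. Those containing $T$ combine to $\prod_{h,h'}[T+h+h']$. To collect the rest, record $[\alpha+m]$ as $Q^m$, and put $X=Q^{r_1}$, $Y=Q^{r_2}$. After multiplication by $(1-Q)(1-Q^2)$, the contributions of $E$, the $G_j$ and the $M^l_{ii}$ add up to
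\begin{multline*}
X(1-Y)(Q-Y)+Y(1-X)(Q-X)-(1-XY)(Q-XY)-Q(1-X^2)(1-Y^2)\\
+Q(1-X)(1-Y)(2+X+Y)=-(1+Q)XY(1-X)(1-Y).
\end{multline*}
Therefore
\[
\det F=(-q^{d/2})^{r_1r_2}\prod_{h=0}^{r_1-1}\prod_{h'=0}^{r_2-1}
\frac{[T+h+h'][a_2-a_1+h'-h][t+a_1+a_2+h+h']}{[\alpha+d+1+h+h']} .
\]
Finally, $q^T=s_2q^{1-r_2}/t_1$, $q^{a_2-a_1}=s_2q^{r_1-r_2}/t_2$ and $q^{t+a_1+a_2}=s_1s_2q^{1-r_2}/t_1t_2$. Returning to theta functions, we obtain
\[
\det F=\Big({-\frac{t_1t_2}{s_2}}\Big)^{r_1r_2}q^{\frac12r_1r_2(r_1+4r_2-3)}
\prod_{j=1}^{r_1}\frac{(s_2q^{j-r_2}/t_1,\,s_2q^{j-r_2}/t_2,\,s_1s_2q^{j-r_2}/t_1t_2)_{r_2}}{(s_1s_2q^{r_1+r_2+j-2})_{r_2}},
\]
which is \cite[Theorem~2.1]{BK}.

\end{document}
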